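\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cv}{\circledast}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}

\title{Galois conjugation as an obstruction to $\gamma$-approximation}
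\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the sheaves coming from the spectral completion of the space of exact Lagrangians in a cotangent bundle are not characterized by their self-Floer cohomology. Let the base have dimension at least five, and let the coefficient field contain a proper finite extension of its prime field. We construct a constructible, cohomologically chordless sheaf at positive distance from all quantizations of Lagrangians. We also construct a one-parameter group of compactly supported autoequivalences of the Tamarkin category that cannot be approximated by Hamiltonian diffeomorphisms. As an application, the absolute Galois group of $\bQ$ acts faithfully on chordless sheaves and on autoequivalences, although it fixes both completions pointwise.
\end{abstract}

\section{Introduction}

Let $M$ be a closed connected manifold and let $\bk$ be a field. The spectral invariants of Viterbo \cite{Vit92} define a distance on the set $\cL(T^*M)$ of compact exact Lagrangian branes. The resulting completion $\widehat\cL(T^*M)$, and its analogue for Hamiltonian diffeomorphisms, were studied in \cite{Hum08,Vit22}. Sheaf quantization \cite{GKS,Gui} attaches to a brane $L$ an object $F_L$ of the Tamarkin category $\cD(M)$, and Guillermou and Viterbo \cite{GV} extended it to a map
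\[
\widehat Q\colon\widehat\cL(T^*M)\to\cD(M),\qquad L\mapsto F_L .
\]
Asano, Guillermou, Humili\`ere, Ike and Viterbo \cite{AGHIV} identified the $\gamma$-support of $L$ with the reduced micro-support $\RS(F_L)$. Thus elements of the completion can be studied through their sheaves. To go the other way, and build such elements or their $\gamma$-supports out of sheaves, one has to know which sheaves lie in the image of $\widehat Q$.

Two necessary conditions were found in \cite{AGIV}, where the description of the image is left aside. The sheaf $F_L$ is a limit of constructible sheaves for the interleaving distance $d$. It is also \emph{cohomologically chordless}, a vanishing condition which expresses that Lagrangians are embedded (see Section~\ref{subsec:tamarkin}). Similarly, limits of the kernels that quantize Hamiltonian diffeomorphisms are invertible. One may ask whether these properties describe the two completions, at least near the quantization $F_0=\bk_{M\times[0,\infty)}$ of the zero section and near the identity. We prove that they do not. Our standing hypothesis is
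\begin{equation}\label{eq:H}\tag{H}
\dim M\geq5,\text{ and }\bk\text{ contains a finite extension }E\neq\bk_0\text{ of its prime field }\bk_0 .
\end{equation}
The condition on $\bk$ holds for $\bR$, for all algebraically closed fields and for all finite fields that are not prime.

\begin{theorem}\label{th:lag}
Assume \eqref{eq:H} and let $B\subset M$ be a coordinate ball. There is an $\bR$-constructible object $F\in\cD(M)$ with the following properties.
\begin{enumerate}
\item[(i)] $\RS(F)$ is compact, and $F$ is isomorphic to $F_0$ over $M\setminus B$ and on $\{|t|>1\}$.
\item[(ii)] For every $c\in\bR$ and every locally constant complex $G$ on $M$,
\[
\RHom(F\otimes G,T_cF)\simeq\RHom(F_0\otimes G,T_cF_0).
\]
In particular, $F$ is cohomologically chordless.
\item[(iii)] $d(F,F_0)\leq1$, but $d(F,F_L)\geq1/2$ for every $L\in\widehat\cL(T^*M)$.
\end{enumerate}
Moreover, the image of $\widehat Q$ is nowhere dense in the space of cohomologically chordless limits of constructible sheaves.
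\end{theorem}

\begin{theorem}\label{th:ham}
Assume \eqref{eq:H}. Alternatively, let $\bk$ be any field and let $M$ be the product of a lens space $L(m,1)$, with $m\geq2$ invertible in $\bk$, and a manifold of dimension at least two. Then there is a continuous one-parameter group $(K_s)_{s\in\bR}$ of compactly supported invertible kernels on $M$ such that
\[
d(K_s,K)\geq s/2
\]
for every $0<s\leq1$ and every Hamiltonian kernel $K$.
\end{theorem}

The obstruction under \eqref{eq:H} is arithmetic. Quantizations of geometric objects are invariant under automorphisms of the coefficient field, and this invariance passes to limits. To break it, we embed $N\times\bR^{\dim M-3}$ in $B$, where $N$ is a $3$-manifold carrying a rigid local system with irrational monodromy. We then conjugate a Hamiltonian flow by the fibrewise spherical twist along this local system. The twist lives only on an open subset of $M$, but the conjugated flow extends to all of $M$. Every number field can be realized in this way, so $\Gal(\overline\bQ/\bQ)$ acts faithfully on chordless sheaves and on invertible kernels. In fact every closed subgroup is the stabilizer of a chordless sheaf (Theorem~\ref{th:galois}).

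Spherical twists are due to Seidel and Thomas \cite{ST}. A version for sheaves on sphere bundles appears in \cite{KaS}, and twists along local systems on spherical space forms were studied by Mak and Wu \cite{MW}. Algebraic twists that are not induced by symplectomorphisms are known \cite{AbS,Har,PS}, as are non-geometric spherical objects \cite{AuS}. Those examples are detected in the Fukaya category of a particular symplectic manifold. The ones given here are continuous deformations of the identity or of the zero section, and under \eqref{eq:H} they exist over any ball. Our construction of $3$-manifolds is related to those of \cite{BP,SW}, which concern finite quotients of the fundamental group.

We do not decide whether Theorem~\ref{th:lag} holds over prime fields, or in dimension at most three. Dimension four is treated in Remarks~\ref{rem:final}.

The two theorems are proved in Section~\ref{sec:proof}, and the Galois action is discussed in Section~\ref{sec:galois}.

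\section{Preliminaries}

Manifolds are given real analytic structures. We follow \cite{KS} for sheaves and, as in \cite{AGHIV}, we use unbounded derived categories. We write $V^*$ for the dual of a local system $V$, and we omit pull-backs in tensor products.

\subsection{The Tamarkin category and the two completions}\label{subsec:tamarkin}

For a manifold $X$, we regard $\cD(X)$ as the category of complexes of sheaves on $X\times\bR_t$ that are fixed by convolution with $\bk_{[0,\infty)}$. It carries translations $T_c$ in the variable $t$ and morphisms $\tau_c\colon\mathrm{id}\to T_c$ for $c\geq0$. An \emph{$(a,b)$-isomorphism} between $F$ and $G$, where $a,b\geq0$, is a pair of morphisms $F\to T_aG$ and $G\to T_bF$ whose two composites are $\tau_{a+b}$. The infimum of $a+b$ is the pseudo-distance $d(F,G)$, which is complete \cite{AI,GV}. A functor that commutes with all $T_c$ and $\tau_c$ is $1$-Lipschitz. The set $\RS(F)\subset T^*X$ is the closure of the set of points $(x;\xi/\tau)$ such that $(x,t;\xi,\tau)$ lies in the micro-support of $F$ for some $t$, with $\tau>0$.

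A \emph{kernel} on $X$ is an object $K$ of $\cD(X\times X)$. It acts by $G\mapsto K\cv G$, which is composition in $X$ and convolution in $t$. The unit kernel is $\one_X=\bk_{\Delta_X\times[0,\infty)}$. Invertible kernels form a group on which $d$ is bi-invariant. We call a kernel $K$ on $M$ \emph{compactly supported} if there is a compact set $S\subset T^*M$ such that $K\cv G\simeq G$ whenever $\RS(G)\cap S=\emptyset$.

Following \cite[Section~4]{AGIV}, an object $F\in\cD(M)$ is \emph{cohomologically chordless}, or simply \emph{chordless}, if $\RHom(F\otimes G,T_cF)=0$ for all $c<0$ and all locally constant complexes $G$ on $M$. It is shown there that each $F_L$ is chordless and that chordlessness passes to limits.

We use the following facts about quantization; see \cite[Section~2.2]{AGHIV}.
\begin{enumerate}
\item[(Q1)] For $L\in\cL(T^*M)$, the object $F_L$ is determined up to isomorphism by two properties \cite{Gui}. Its micro-support outside the zero section is the conic lift of $L$. It vanishes for $t\ll0$ and is the constant sheaf, shifted according to the grading, for $t\gg0$. The image of $\widehat Q$ consists of limits of such objects.
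\item[(Q2)] A compactly supported, possibly time-dependent, Hamiltonian $H$ with flow $\phi_s$ gives a family of invertible kernels $K^H\in\cD(M\times M\times\bR_s)$. It comes from the sheaf of \cite{GKS}, which is determined by its micro-support and by its value at $s=0$. We call the restrictions $K^H_s$ \emph{Hamiltonian kernels}. They satisfy $K^H_s\cv F_L\simeq F_{\phi_s(L)}$, and they preserve chordless objects and limits of constructible objects \cite[Sections~3 and~4]{AGIV}. If $H$ is autonomous, then $s\mapsto K^H_s$ is a homomorphism, continuous for $d$ \cite[Section~5]{AI}.
\item[(Q3)] Let $H$ be autonomous. The component of the micro-support of $K^H$ dual to $s$ is $-\tau H$. If $\RS(G)\cap\supp H=\emptyset$, this component vanishes on the micro-support of $K^H\cv G$, which is therefore constant in $s$ \cite[proof of Lemma~3.1]{AGHIV}.
\end{enumerate}
In particular, Hamiltonian kernels are compactly supported \cite[Lemma~3.1]{AGHIV}. Here and below, a sheaf is \emph{constant in $s$} if it is a pull-back along the projection that forgets $s$. By \cite[Prop.~5.4.5]{KS}, this is equivalent to the vanishing of the component of its micro-support dual to $s$, so it is a local property.

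\subsection{Galois conjugation}

For an automorphism $\sigma$ of $\bk$, we set $F^\sigma=F\otimes_{\bk,\sigma}\bk$. For an algebraic closure $\overline\bk$, we set $\overline F=F\otimes_\bk\overline\bk$. Both operations preserve micro-supports and constant sheaves, and both commute with $\cv$, $T_c$ and $\tau_c$. Hence conjugation is an isometry, and extension of scalars is $1$-Lipschitz.

\begin{lemma}\label{lem:obstruction}
The objects $F_L$, for $L\in\cL(T^*M)$, and the Hamiltonian kernels are preserved up to isomorphism by conjugation and by extension of scalars. Consequently, for every automorphism $\sigma$ of $\overline\bk$, every $F\in\cD(M)$ and every $L\in\widehat\cL(T^*M)$,
\[
d(F,F_L)\geq\tfrac12\,d\bigl(\overline F,\overline F^{\,\sigma}\bigr).
\]
The same inequality holds with a kernel in place of $F$ and a Hamiltonian kernel in place of $F_L$.
\end{lemma}

\begin{proof}
The first assertion follows from the uniqueness statements in (Q1) and (Q2). For smooth $L$ it gives
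\[
d(\overline F,\overline F^{\,\sigma})\leq d(\overline F,\overline{F_L})+d(\overline{F_L}^{\,\sigma},\overline F^{\,\sigma})\leq2\,d(F,F_L),
\]
and this inequality passes to limits. The argument for kernels is identical.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Spherical local systems}

Let $N$ be a closed connected oriented $3$-manifold. A local system $V$ of finite rank on $N$ is \emph{spherical} if $H^i(N;V^*\otimes V)$ is one-dimensional for $i=0,3$ and vanishes otherwise. The first step is to find spherical local systems that are orthogonal to their Galois conjugates.

\begin{proposition}\label{prop:threefold}
Let $E\neq\bk_0$ be a finite extension of a prime field $\bk_0$. There are a closed connected oriented $3$-manifold $N$ and a local system $V$ of $E$-vector spaces on $N$ with the following properties, where $V_\iota$ denotes the extension of scalars along an embedding $\iota$ of $E$ into a field.
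\begin{enumerate}
\item[(a)] Each $V_\iota$ is spherical, and $H^*(N;V_\iota^*)=0$.
\item[(b)] $H^*(N;V_\iota^*\otimes V_{\iota'})=0$ for distinct embeddings $\iota,\iota'$ into the same field.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to consider embeddings into $\overline{\bk_0}$.

Suppose first that $E=\mathbb F_q$. Take $N=L(q-1,1)$ and let $V$ be given by an isomorphism $\pi_1(N)\to E^\times$. The order of $\pi_1(N)$ is invertible in $E$. Hence the cohomology of a rank one local system is the invariant part of its cohomology on $S^3$. It is that of a sphere for the trivial local system and vanishes for the others. This gives (a) and (b).

Now let $E$ be a number field, and let $\Gamma=\SL_3(\mathcal O_E)$ with its standard representation $V$. The group $\Gamma$ is finitely generated. It is an irreducible lattice in a connected semisimple Lie group of real rank at least two, with finite centre and without compact factors. By a theorem of Margulis (\cite[Chapter~IX]{Mar}; see also \cite[Theorem~1]{Sta}), $H^1(\Gamma;W)=0$ for every finite-dimensional real representation $W$, hence also for those over $\overline\bQ$.

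Let $\mathcal W$ be the finite set of representations over $\overline\bQ$ consisting of the trivial one, the $V_\iota^*$, the trace-free parts of the $V_\iota^*\otimes V_\iota$, and the $V_\iota^*\otimes V_{\iota'}$ for $\iota\neq\iota'$. The group $\Gamma$ is Zariski dense in $\prod_\iota\SL_3$, because $\mathcal O_E$ is Zariski dense in $\prod_\iota\mathbb G_a$ and $\Gamma$ contains the elementary matrices. So each $W\in\mathcal W$ is irreducible. None of them admits an invariant symplectic form: the trace-free parts are orthogonal, and the others have odd dimension.

Consider closed connected oriented $3$-manifolds $N$ with a surjection $\rho\colon\pi_1(N)\to\Gamma$. Connected sums of copies of $S^1\times S^2$ are examples. For irreducible $W$, Poincar\'e duality and $\chi(N)=0$ give
\begin{equation}\label{eq:duality}
\dim H^1(N;W)=\dim H^2(N;W)=\dim H^1(N;W^*).
\end{equation}
Also $H^0(N;W)$ and $H^3(N;W)$ vanish unless $W$ is trivial. It is therefore enough to find $(N,\rho)$ for which
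\[
h(N)=\sum_{W\in\mathcal W}\dim H^1(N;W)
\]
is zero. Choose $(N,\rho)$ minimizing $h$, and suppose that $H^1(N;W_0)\neq0$ for some $W_0\in\mathcal W$.

By \eqref{eq:duality} there are non-zero classes $z_0\in H^1(N;W_0)$ and $z_0'\in H^1(N;W_0^*)$. They restrict to equivariant homomorphisms from $R=\ker\rho$ to $W_0$ and $W_0^*$. These are non-zero, since the first cohomology of $\Gamma$ vanishes. By irreducibility, their linear extensions to $R^{\mathrm{ab}}\otimes\overline\bQ$ are surjective. We claim that
\begin{equation}\label{eq:kappa}
\langle z_0(\kappa),z_0'(\kappa)\rangle\neq0\quad\text{for some }\kappa\in R.
\end{equation}
Otherwise the bilinear form $\langle z_0(\cdot),z_0'(\cdot)\rangle$ on $R^{\mathrm{ab}}\otimes\overline\bQ$ is antisymmetric. Its left and right radicals, which are the kernels of $z_0$ and $z_0'$, then coincide. So the form descends to an invariant symplectic form on $W_0$, which is impossible.

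Represent $\kappa$ by a knot with exterior $X$, meridian $\mu$ and longitude $\ell$. Both $\mu$ and $\ell$ map trivially to $\Gamma$. Hence, for each integer $j$, the Dehn filling $N_j$ along $\mu+j\ell$ inherits a surjection onto $\Gamma$. Evaluating cocycles on $\mu$ and $\ell$ gives linear maps $a,b\colon H^1(X;W)\to W$, and
\[
H^1(N_j;W)=\ker(a+jb),\qquad N_0=N.
\]
For all but finitely many $j$, the rank of $a+jb$ is at least that of $a$, for every $W\in\mathcal W$.

Now take $W=W_0$. For $z\in H^1(X;W_0)$, the class $z\cup z_0'\in H^2(X;\overline\bQ)$ vanishes on the null-homologous torus $\partial X$. Since $z_0'(\mu)=0$, this says that $\langle a(z),z_0'(\kappa)\rangle=0$. By \eqref{eq:kappa}, the vector $b(z_0)=z_0(\kappa)$ is not in the image of $a$. Choose $z_1,\dots,z_r$ whose images under $a$ form a basis of that image. The vectors
\[
b(z_0),\ (a+jb)(z_1),\ \dots,\ (a+jb)(z_r)
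\]
are independent for $j=0$, hence for all but finitely many $j$. For $j\neq0$ they all lie in the image of $a+jb$, because $a(z_0)=0$. So the rank increases strictly for $W_0$, and $h(N_j)<h(N)$ for some $j$. This contradicts the choice of $N$.
\end{proof}

Let $V$ be spherical over $\bk$. Restriction to the diagonal, followed by evaluation, gives a morphism $V\boxtimes V^*\to\bk_{\Delta_N}$. We denote its cone by $C_V$, and we write $\circ$ for the composition of complexes on products of copies of $N$. The following is the twist of \cite{ST}. We include a proof because we need it at the level of kernels.

\begin{lemma}\label{lem:twist}
The complex $C_V$ is invertible for $\circ$, and its inverse is the fibre of a morphism $\bk_{\Delta_N}\to V\boxtimes V^*[3]$. One has
\[
C_V\circ V\simeq V[-2],\qquad V^*\circ C_V\simeq V^*[-2].
\]
For a local system $W$, one has $C_V\circ W\simeq W$ if $H^*(N;V^*\otimes W)=0$, and $W^*\circ C_V\simeq W^*$ if $H^*(N;W^*\otimes V)=0$.
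\end{lemma}

\begin{proof}
Write $C=C_V$ and $J=V\boxtimes V^*$. The complex $C\circ W$ is the cone of the evaluation morphism $V\otimes\mathrm R\Gamma(N;V^*\otimes W)\to W$. For $W=V$ the source is $V\oplus V[-3]$, and the morphism is the identity on the first summand. This proves the formulas for $C\circ V$ and $C\circ W$. The other two follow by transposition, since the transpose of $C_V$ is $C_{V^*}$.

Let $\delta$ be the diagonal embedding. Since $\delta^!J\simeq V\otimes V^*[-3]$, we have
\[
\Hom(\bk_{\Delta_N},J[i])\simeq H^{i-3}(N;V\otimes V^*).
\]
Let $c\colon\bk_{\Delta_N}\to J[3]$ correspond to the identity of $V$, and let $C'$ be its fibre. As $C\circ J\simeq J[-2]$, the complex $C\circ C'$ is the fibre of a morphism $C\circ c\colon C\to J[1]$. We have $\Hom(\bk_{\Delta_N},J[1])=0$ and $\Hom(J,J)=\bk$. So $C\circ c$ is a multiple of the connecting morphism $C\to J[1]$, whose fibre is $\bk_{\Delta_N}$.

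It remains to see that this multiple is non-zero. The morphism
\[
c\circ V\colon V\to V\otimes\mathrm R\Gamma(N;V^*\otimes V)[3]
\]
has a left inverse, given by evaluation followed by integration over $N$. Indeed, the Gysin morphism of the diagonal followed by integration along the second factor is the identity. Hence $C\circ c\circ V$ is a split monomorphism with source $V[-2]\neq0$, and $C\circ c\neq0$. Thus $C\circ C'\simeq\bk_{\Delta_N}$. Applying this to $V^*$ and transposing gives a left inverse of $C$.
\end{proof}

\subsection{Twisting kernels over an open set}

Let $A$ be a compact subset of a manifold $X$. A kernel $K$ on $X$ is \emph{trivial outside $A$} if it is isomorphic to $\one_X$ over $X^2\setminus A^2$. Equivalently, it is supported over $\Delta_X\cup A^2$ and is the unit over $(X\setminus A)^2$. If an open set $\Omega$ contains $A$ or is disjoint from $A$, then this support condition gives
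\begin{equation}\label{eq:local}
(K\cv G)|_\Omega\simeq K|_{\Omega^2}\cv G|_\Omega .
\end{equation}
So the isomorphism classes of such kernels form a monoid, and restriction to $\Omega$ is multiplicative. Let $\Pic_A(X)$ be the group of units of this monoid.

\begin{lemma}\label{lem:extension}
Let $U\subset M$ be an open set containing $A$. Assume that $U\setminus A$ is non-empty and that its distinct components lie in distinct components of $M\setminus A$. Then restriction is an isometric isomorphism $\Pic_A(M)\to\Pic_A(U)$.
\end{lemma}

\begin{proof}
Cover $M^2$ by $U^2$ and $M^2\setminus A^2$. By Mayer--Vietoris, complexes or morphisms given over these two open sets can be glued if they agree over the intersection. Over the intersection, every morphism $\one\to T_c\one$ with $c\geq0$ has the form $\lambda\tau_c$, where $\lambda$ is a locally constant function on $U\setminus A$. By assumption, $\lambda$ extends to a locally constant function on $M\setminus A$, which can be taken nowhere zero if $\lambda$ is. It follows that kernels on $U$ that are trivial outside $A$ extend to $M$, and that isomorphisms between their restrictions extend too. So restriction is an isomorphism of monoids, hence of their groups of units.

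Restriction is $1$-Lipschitz. For the reverse inequality, bi-invariance reduces us to comparing $K\in\Pic_A(M)$ with $\one_M$. An $(a,b)$-isomorphism between their restrictions to $U^2$ has the form $(\lambda\tau_a,\lambda^{-1}\tau_b)$ over the intersection. So it extends to morphisms $\one_M\to T_aK$ and $K\to T_b\one_M$. Their composites lie in $\Hom(\one_M,T_{a+b}\one_M)$ and $\Hom(K,T_{a+b}K)$. Both spaces are spanned by $\tau_{a+b}$, since $M$ is connected and $K$ is invertible. The composites agree with $\tau_{a+b}\neq0$ over $M^2\setminus A^2$, so they are equal to $\tau_{a+b}$.
\end{proof}

From now on we fix an open set $U\simeq N\times Y$ in $M$, where $Y=\bR^{\dim M-3}$. We let $A$ be the product of $N$ and the closed unit ball of $Y$. The hypothesis of Lemma~\ref{lem:extension} holds when $\dim M\geq5$, since $U\setminus A$ is then connected. For a spherical local system $V$, we set
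\[
\cC_V=C_V\boxtimes\bk_{\Delta_Y}\boxtimes\bk_{[0,\infty)}.
\]
This is an invertible kernel on $U$. If $p\colon N\times Y\times\bR\to Y\times\bR$ is the projection, there are distinguished triangles
\begin{equation}\label{eq:triangles}
\begin{gathered}
V\boxtimes\mathrm Rp_*(V^*\otimes G)\to G\to\cC_V\cv G\xrightarrow{+1},\\
\cC_V^{-1}\cv G\to G\to V\boxtimes\mathrm Rp_*(V^*\otimes G)[3]\xrightarrow{+1}.
\end{gathered}
\end{equation}
Let $\mathrm{pr}\colon T^*U\to T^*Y$ be the projection. The micro-support estimate for proper direct images \cite[Prop.~5.4.4]{KS} gives
\begin{equation}\label{eq:RS}
\RS(\cC_V^{\pm1}\cv G)\subset\RS(G)\cup\Bigl(0_N\times\mathrm{pr}\bigl(\RS(G)\cap(0_N\times T^*Y)\bigr)\Bigr).
\end{equation}

The kernels $\cC_V^{\pm1}$ are supported over $\{y=y'\}$. If $P$ is trivial outside $A$, then $\cC_V\cv P\cv\cC_V^{-1}$ is therefore supported over $\{y=y'\}\cup A^2$, and it is the unit over $(U\setminus A)^2$. So it is again trivial outside $A$. By Lemma~\ref{lem:extension}, there is a unique isometric automorphism $\Tw_V$ of the group $\Pic_A(M)$ such that
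\[
\Tw_V(P)|_{U^2}\simeq\cC_V\cv P|_{U^2}\cv\cC_V^{-1}.
\]
By uniqueness, this construction commutes with extension of scalars, and
\begin{equation}\label{eq:conj}
\Tw_V(P)^\sigma\simeq\Tw_{V^\sigma}(P^\sigma).
\end{equation}

\begin{lemma}\label{lem:compact}
Let $H$ be an autonomous Hamiltonian whose support is compact and lies over $A$. Then $K^H_s\in\Pic_A(M)$, and $\Tw_V(K^H_s)$ is compactly supported.
\end{lemma}

\begin{proof}
By (Q3), the family $K^H$ is constant in $s$ over $M^2\setminus A^2$, so it is the unit there. This proves the first assertion. Conjugate the whole family by $\cC_V$ over $U^2$, and glue the result to the constant unit family over $M^2\setminus A^2$. We obtain $\widetilde K\in\cD(M\times M\times\bR_s)$ whose restriction at each $s$ is $\Tw_V(K^H_s)$.

Let $S=\supp H\cup(0_N\times\mathrm{pr}(\supp H))$, and suppose that $\RS(G)\cap S=\emptyset$. By \eqref{eq:RS}, the set $\RS(\cC_V^{-1}\cv G|_U)$ does not meet $\supp H$. Apply (Q3) to the extension by zero of $\cC_V^{-1}\cv G|_U$. Together with \eqref{eq:local}, this shows that $\widetilde K\cv G$ is constant in $s$ over $U$. It is also constant in $s$ over $M\setminus A$. Hence it is constant in $s$, and its value at $s=0$ is $G$.
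\end{proof}

We now show that different local systems give different results. Choose analytic coordinates $x\in\bR^3$ on an open subset of $N$. Let $g\colon[0,\infty)\to[-1,0]$ be continuous and non-decreasing, with $g(0)=-1$ and $g^{-1}(0)=[1,\infty)$. Define
\begin{equation}\label{eq:f}
f(x,y)=g(|x|^2+|y|^2),
\end{equation}
and extend $f$ by zero to $M$. Its support lies in $A$. For $s>0$, let $Z_{sf}=\{t\geq sf\}\subset M\times\bR$ be the epigraph of $sf$.

\begin{lemma}\label{lem:separate}
Let $V$ and $V'$ be spherical, with $H^*(N;V^*)=0$ and $H^*(N;V^*\otimes V')=0$. Assume that either $H^*(N;V'^*)=0$ or $V'=\bk_N$. Let $P\in\Pic_A(M)$ satisfy $P\cv F_0\simeq\bk_{Z_{sf}}$. Then
\begin{equation}\label{eq:explicit}
(\Tw_V(P)\cv F_0)|_U\simeq\cC_V\cv\bk_{Z_{sf}}|_U,
\end{equation}
and the restrictions to $U$ of $\Tw_V(P)\cv F_0$ and $\Tw_{V'}(P)\cv F_0$ are at distance at least $s$.
\end{lemma}

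\begin{proof}
By Lemma~\ref{lem:twist}, we have $\cC_V^{-1}\cv F_0|_U\simeq F_0|_U$. Then \eqref{eq:local} gives \eqref{eq:explicit}. In the same way,
\[
(\Tw_{V'}(P)\cv F_0)|_U\simeq\cC_{V'}\cv\bk_{Z_{sf}}|_U[j],
\]
where $j=0$ if $H^*(N;V'^*)=0$ and $j=2$ if $V'=\bk_N$.

Consider the $1$-Lipschitz functor
\[
\Theta\colon\cD(U)\to\cD(\mathrm{pt}),\qquad\Theta(G)=\mathrm Rp_*(V^*\otimes G)|_{y=0}.
\]
The stalk of $I=\Theta(\bk_{Z_{sf}})$ at $t$ is the cohomology of $V^*$ on $\{sf(\cdot,0)\leq t\}$. This set is empty for $t<-s$. It is a point or a closed ball in our chart for $-s\leq t<0$, and it is all of $N$ for $t\geq0$. Trivializing $V$ on the chart and using $H^*(N;V^*)=0$, we get $I\simeq\bk_{[-s,0)}^{\oplus r}$, where $r$ is the rank of $V$.

Lemma~\ref{lem:twist} gives $\Theta(\cC_V\cv G)\simeq\Theta(G)[-2]$ and $\Theta(\cC_{V'}\cv G)\simeq\Theta(G)$. So $\Theta$ sends our two objects to $I[-2]$ and $I[j]$. For degree reasons, every morphism from $I[j]$ to a translate of $I[-2]$ is zero. An $(a,b)$-isomorphism between them therefore forces $\tau_{a+b}(I)=0$, that is, $a+b\geq s$.
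\end{proof}

\subsection{End of the proofs}

Assume \eqref{eq:H}. Take $N$ and $V$ from Proposition~\ref{prop:threefold}, and extend scalars along the inclusion $\iota\colon E\to\bk$. By Hirsch \cite{Hir}, the manifold $N$ embeds in $\bR^5$. The normal bundle is an oriented plane bundle with zero Euler class, so it is trivial. Hence the ball $B$ contains an open set $U\simeq N\times Y$, and by approximation we may take this identification to be real analytic.

Since $E$ is separable over $\bk_0$ and $E\neq\bk_0$, there is an automorphism $\sigma$ of $\overline\bk$ that is not the identity on $E$. By Proposition~\ref{prop:threefold}, the pair $(\overline V,\overline V^{\,\sigma})$ satisfies the hypotheses of Lemma~\ref{lem:separate}.

\begin{proof}[Proof of Theorem~\ref{th:lag}]
Take $g(r)=\min(r-1,0)$ in \eqref{eq:f}, so that $f$ is subanalytic and Lipschitz. For $s\in\bR$, let $P_s$ be the constant sheaf on $\{(z,z,t)\mid t\geq sf(z)\}$. Then $P_s\cv P_{s'}\simeq P_{s+s'}$, so $P_s\in\Pic_A(M)$. For $s>0$ we have $P_s\cv F_0\simeq\bk_{Z_{sf}}$. The inclusions of epigraphs coming from $-1\leq f\leq0$ give $d(P_s,\one_M)\leq s$. We set
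\[
F^{(s)}=\Tw_V(P_s)\cv F_0,\qquad F=F^{(1)}.
\]

(i) Over $M\setminus A$, the object $F^{(s)}$ is $F_0$. Over $U$, by \eqref{eq:explicit} and \eqref{eq:triangles}, it is the cone of
\[
V\boxtimes\mathrm Rp_*(V^*\otimes\bk_{Z_{sf}})\to\bk_{Z_{sf}}.
\]
Hence it is constructible. Since $f$ is Lipschitz, \eqref{eq:RS} shows that its reduced micro-support is compact. The object $F$ vanishes for $t<-1$. For $t>0$ it is the constant sheaf over $U$, because $H^*(N;V^*)=0$, and it is also the constant sheaf over $M\setminus A$. The two trivializations differ by a locally constant function on $U\setminus A$, which extends to $M\setminus A$. So $F$ is the constant sheaf on $M\times(0,\infty)$.

(ii) The kernel $K=\Tw_V(P_s)$ is supported over $\Sigma=\Delta_M\cup A^2$. Since $A\subset B$, the two projections $q_1,q_2\colon\Sigma\to M$ are homotopic, by linear interpolation in $B$. For a locally constant complex $G$, it follows that $q_1^{-1}G\simeq q_2^{-1}G$ on $\Sigma$. The projection formula then gives
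\begin{equation}\label{eq:commute}
K\cv(F'\otimes G)\simeq(K\cv F')\otimes G\qquad\text{for all }F'\in\cD(M).
\end{equation}
As $K\cv-$ is an equivalence that commutes with $T_c$, property (ii) holds for every $F^{(s)}$.

(iii) Since $\Tw_V$ is an isometry, $d(F^{(s)},F_0)\leq d(P_s,\one_M)\leq s$. The kernel $\overline{P_s}$ is invariant under $\sigma$. So \eqref{eq:conj} and Lemma~\ref{lem:separate} show that $\overline{F^{(s)}}$ is at distance at least $s$ from its conjugate by $\sigma$. By Lemma~\ref{lem:obstruction},
\begin{equation}\label{eq:far}
d(F^{(s)},F_L)\geq s/2\qquad\text{for all }L\in\widehat\cL(T^*M).
\end{equation}

For the last assertion, it is enough to approximate $F_L$, for $L$ smooth, by chordless limits of constructible sheaves that are at positive distance from the image of $\widehat Q$. We may assume that the grading of $L$ is normalized so that $d(F_L,F_0)<\infty$. We use the scaling argument of \cite{AHV}. The fibrewise dilates $\varepsilon L$, for $0<\varepsilon\leq1$, form an exact Lagrangian isotopy. Hence $F_{\varepsilon L}\simeq\Phi\cv F_L$, where $\Phi$ is a translate of a Hamiltonian kernel. On the other hand, $F_{\varepsilon L}$ is the direct image of $F_L$ under $t\mapsto\varepsilon t$, so $d(F_{\varepsilon L},F_0)=\varepsilon\,d(F_L,F_0)$. Therefore
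\[
d(F_L,\Phi^{-1}\cv F^{(\varepsilon)})\leq\varepsilon\,d(F_L,F_0)+\varepsilon .
\]
By (Q2), the object $\Phi^{-1}\cv F^{(\varepsilon)}$ is a chordless limit of constructible sheaves. Since $\Phi$ preserves the image of $\widehat Q$, inequality \eqref{eq:far} shows that this object is at distance at least $\varepsilon/2$ from the image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ham}]
Take $g$ smooth in \eqref{eq:f}. Let $\chi$ be a compactly supported function on $T^*M$ that equals $1$ near the graphs of $-s\,df$ for $0\leq s\leq1$. Set $H=\pm\chi f$, with the sign chosen so that the flow of $H$ at time $s\in[0,1]$ sends the zero section to the graph of $-s\,df$. Nothing moves over $M\setminus A$, which fixes the primitive. So (Q1) and (Q2) give
\[
K^H_s\cv F_0\simeq\bk_{Z_{sf}}\qquad(0<s\leq1).
\]

Under \eqref{eq:H}, set $K_s=\Tw_V(K^H_s)$. These kernels form a continuous one-parameter group, since $\Tw_V$ is an isometric automorphism. They are compactly supported by Lemma~\ref{lem:compact}. For $0<s\leq1$, Lemmas~\ref{lem:obstruction} and~\ref{lem:separate} and formula \eqref{eq:conj} give
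\[
d(\overline{K_s},\overline{K_s}^{\,\sigma})\geq d(\overline{K_s}\cv\overline{F_0},\overline{K_s}^{\,\sigma}\cv\overline{F_0})\geq s.
\]
Lemma~\ref{lem:obstruction} now yields the required inequality.

In the second case, let $N=L(m,1)$ and let $Y$ be a chart of the other factor of $M$. The constant sheaf $\bk_N$ is spherical, and we set $K_s=\Tw_{\bk_N}(K^H_s)$. As before, this is a continuous one-parameter group of compactly supported kernels. Let $V$ be a non-trivial rank one local system on $N$ over $\overline\bk$, and pull it back to $M$. The map
\[
\theta(P)=(V\boxtimes V^*)\otimes P
\]
is a multiplicative isometry on kernels over $\overline\bk$, and it preserves $\Pic_A(M)$. It does not change micro-supports and it fixes the unit. By the uniqueness in (Q2), it therefore fixes all Hamiltonian kernels. It sends $\cC_{\overline\bk_N}$ to $\cC_V$, so $\theta(\overline{K_s})\simeq\Tw_V(\overline{K^H_s})$. Lemma~\ref{lem:separate}, with $V'$ the constant sheaf, gives $d(\overline{K_s},\theta(\overline{K_s}))\geq s$ for $0<s\leq1$. We conclude by the triangle inequality, as in Lemma~\ref{lem:obstruction}.
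\end{proof}

\begin{remarks}\label{rem:final}\leavevmode
\begin{enumerate}
\item Both theorems hold in dimension four if $\bk$ contains a root of unity $\zeta\notin\bk_0$ of odd order $m$. This covers $\mathbb C$ and $\mathbb F_4$. Take $E=\bk_0(\zeta)$ and $N=L(m,1)\,\#\,(-L(m,1))$, which embeds in $\bR^4$ by \cite{Zee}. Let $V$ be the pull-back, by the collapse map onto the first summand, of the local system with monodromy $\zeta$. The second summand is a $\bk$-homology sphere, so the collapse map preserves cohomology with local coefficients. Hence the conclusions of Proposition~\ref{prop:threefold} hold. Since $N\subset B$ separates $M$, Lemma~\ref{lem:extension} still applies, and the rest of the proof is unchanged.
\item The proof of Theorem~\ref{th:ham} shows that, under \eqref{eq:H}, the object $K_1\cv F_0$ is not in the image of $\widehat Q$. Thus no property that is invariant under continuous one-parameter groups of compactly supported autoequivalences can characterize this image.
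\item The remaining question is whether rationality is the only further obstruction. Over $\bQ$ or $\mathbb F_p$, is every chordless limit of constructible sheaves at finite distance from $F_0$ in the image of $\widehat Q$? The sheaves $F^{(s)}$ built from local systems defined over the prime field are natural test cases.
\end{enumerate}
\end{remarks}

\section{An application to the absolute Galois group}\label{sec:galois}

In this section $\bk=\overline\bQ$. We identify objects at distance zero. The group $\Gal(\overline\bQ/\bQ)$ acts by isometries on the space of chordless limits of constructible sheaves, and on the group of compactly supported invertible kernels. By Lemma~\ref{lem:obstruction}, it fixes every point in the image of $\widehat Q$ and every limit of Hamiltonian kernels.

\begin{theorem}\label{th:galois}
If $\dim M\geq5$, both actions of $\Gal(\overline\bQ/\bQ)$ are faithful. Moreover, every closed subgroup of $\Gal(\overline\bQ/\bQ)$ is the stabilizer of a chordless limit of constructible sheaves.
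\end{theorem}

\begin{proof}
Any $\sigma\neq1$ acts non-trivially on some number field $E$. The proof of Theorem~\ref{th:ham}, applied to this field, gives $d(K_1,K_1^\sigma)\geq1$. So the action on kernels is faithful. Faithfulness on sheaves is the case of the trivial subgroup in the last assertion, which we now prove.

Let $E_\infty$ be the fixed field of a closed subgroup. If $E_\infty=\bQ$, take $F_0$. Otherwise, write $E_\infty$ as the union of a non-decreasing sequence of number fields $E_j\neq\bQ$, for $j\geq1$. Choose pairwise disjoint balls $B_j\subset M$. Carry out the construction in the proof of Theorem~\ref{th:lag} in $B_j$, with the field $E_j$ and with $s=2^{-j}$. This gives open sets $U_j\subset B_j$ and invertible kernels $\Psi_j$, each defined over $E_j$, with $d(\Psi_j,\one_M)\leq2^{-j}$. Set
\[
G_m=\Psi_1\cv\cdots\cv\Psi_m\cv F_0 .
\]
By \eqref{eq:local}, the object $G_m$ agrees with $\Psi_j\cv F_0$ over $U_j$ for each $j\leq m$, and with $F_0$ outside a compact subset of $U_1\cup\dots\cup U_m$. So it is constructible. It is chordless by \eqref{eq:commute}. Since $d(G_m,G_{m-1})\leq2^{-m}$, the sequence converges to an object $G_\infty$, which is again chordless.

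If $\sigma$ fixes $E_\infty$ pointwise, then $G_m^\sigma\simeq G_m$ for all $m$, so $d(G_\infty,G_\infty^\sigma)=0$. If not, then $\sigma$ acts non-trivially on some $E_j$. Restricting to $U_j$ and applying Lemma~\ref{lem:separate}, we get $d(G_m,G_m^\sigma)\geq2^{-j}$ for all $m\geq j$. Hence $d(G_\infty,G_\infty^\sigma)\geq2^{-j}$. The stabilizer of $G_\infty$ is therefore $\Gal(\overline\bQ/E_\infty)$.
\end{proof}

\begin{thebibliography}{AGHIV}

\bibitem[AbS]{AbS} M.~Abouzaid and I.~Smith, \emph{Exact Lagrangians in plumbings}, arXiv:1107.0129.

\bibitem[AHV]{AHV} M.-C.~Arnaud, V.~Humili\`ere and C.~Viterbo, \emph{Higher dimensional Birkhoff attractors}, arXiv:2404.00804.

\bibitem[AGHIV]{AGHIV} T.~Asano, S.~Guillermou, V.~Humili\`ere, Y.~Ike and C.~Viterbo, \emph{The $\gamma$-support as a micro-support}, C. R. Math. Acad. Sci. Paris 361 (2023).

\bibitem[AGIV]{AGIV} T.~Asano, S.~Guillermou, Y.~Ike and C.~Viterbo, \emph{Regular Lagrangians are smooth Lagrangians}, arXiv:2407.00395.

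\bibitem[AI]{AI} T.~Asano and Y.~Ike, \emph{Completeness of derived interleaving distances and sheaf quantization of non-smooth objects}, arXiv:2201.02598.

\bibitem[AuS]{AuS} D.~Auroux and I.~Smith, \emph{Fukaya categories of surfaces, spherical objects, and mapping class groups}, arXiv:2006.09689.

\bibitem[BP]{BP} A.~Bartel and A.~Page, \emph{Group representations in the homology of 3-manifolds}, arXiv:1605.04866.

\bibitem[Gui]{Gui} S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles}, Ast\'erisque 440 (2023).

\bibitem[GKS]{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).

\bibitem[GV]{GV} S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, arXiv:2203.12977.

\bibitem[Har]{Har} R.~M.~Harris, \emph{Projective twists in $A_\infty$-categories}, arXiv:1111.0538.

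\bibitem[Hir]{Hir} M.~W.~Hirsch, \emph{The imbedding of bounding manifolds in Euclidean space}, Ann. of Math. 74 (1961).

\bibitem[Hum08]{Hum08} V.~Humili\`ere, \emph{On some completions of the space of Hamiltonian maps}, Bull. Soc. Math. France 136 (2008).

\bibitem[KaS]{KaS} M.~Kapranov and V.~Schechtman, \emph{Perverse schobers}, arXiv:1411.2772.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[MW]{MW} C.~Y.~Mak and W.~Wu, \emph{Spherical twists and Lagrangian spherical manifolds}, arXiv:1810.06533.

\bibitem[Mar]{Mar} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[PS]{PS} N.~Porcelli and I.~Smith, \emph{Bordism of flow modules and exact Lagrangians}, arXiv:2401.11766.

\bibitem[SW]{SW} W.~Sawin and M.~M.~Wood, \emph{Finite quotients of 3-manifold groups}, arXiv:2203.01140.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

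\bibitem[Sta]{Sta} A.~N.~Starkov, \emph{Vanishing of the first cohomologies for lattices in Lie groups}, J. Lie Theory 12 (2002), 449--460.

\bibitem[Vit92]{Vit92} C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992).

\bibitem[Vit22]{Vit22} C.~Viterbo, \emph{On the supports in the Humili\`ere completion and $\gamma$-coisotropic sets}, arXiv:2204.04133.

\bibitem[Zee]{Zee} E.~C.~Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965).

\end{thebibliography}

\end{document}
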